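\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Hyperfiniteness of the conjugacy relation of finitely generated Kleinian groups}
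\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that conjugacy of finitely generated Kleinian groups, and isometry of complete hyperbolic $3$-manifolds with finitely generated fundamental group, are Borel bireducible with $E_0$. We also show that the corresponding relation for hyperbolic $n$-manifolds is never universal, and that it is not essentially treeable when $n$ is large.
\end{abstract}

\section{Introduction}

Borel reducibility compares classification problems by the kind of invariants needed to solve them. Bergfalk and Smythe \cite{BS25} recently applied it systematically to manifolds. For complete hyperbolic manifolds their answer is definitive as long as arbitrary fundamental groups are allowed. The classical theory, however, is about finitely generated groups, and there their work leaves the following question open for every $n\ge3$.

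\begin{que}\label{que}
What is the Borel complexity of the conjugacy relation $\cong_n$ on finitely generated discrete subgroups of $\Isom(\HH^n)$?
\end{que}

On torsion-free groups, $\cong_n$ is the isometry relation of the quotient manifolds. It is Borel bireducible with a countable Borel equivalence relation by \cite{Kec92}. The simplest such relations are the smooth ones, which have real numbers as complete invariants. Immediately above them is the relation $E_0$ of eventual equality on $2^\NN$, to which exactly the hyperfinite ones reduce. The treeable and the essentially free relations form successively larger classes, and the universal relation belongs to neither (see Section \ref{sec:dst}).

Without finite generation, conjugacy of discrete subgroups is not smooth by Stuck-Zimmer \cite{SZ94}. It is universal for $n=2$ by Hjorth-Kechris \cite{HK00}, and for all $n\ge2$ by Bergfalk-Smythe. With finite generation, Bergfalk-Smythe proved that isometry of hyperbolic surfaces is smooth, and Fuchsian groups with torsion were later treated by Peterzil \cite{Pet26}. Bergfalk-Smythe also proved that smoothness fails in dimension $3$. As for upper bounds, the Ending Lamination Theorem \cite{BCM12} relates the case of doubly degenerate surface groups to the action of the mapping class group on the boundary of the curve graph, which is hyperfinite by Przytycki-Sabok \cite{PS21}.

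Our main theorem answers Question \ref{que} in dimension $3$. Torsion, parabolic elements and orientation reversing elements are all allowed.

\begin{thm}\label{thm:main}
The relation $\cong_3$ is Borel bireducible with $E_0$. So is its restriction to torsion-free groups, that is, the isometry relation of complete hyperbolic $3$-manifolds with finitely generated fundamental group.
\end{thm}

The proof adapts the method by which Oyakawa \cite{Oya25} showed that virtually special groups act hyperfinitely on Roller boundaries. He records a boundary point by the hyperplanes separating it from a base point. Moving the base point changes only finitely many of these. They fall into finitely many colors, each of which forms a sequence, so the problem reduces to tail equivalence. In our setting the hyperplanes are replaced by cuts of bounded size in the thick part of the convex core, which exist by the Tameness Theorem, and the colors are replaced by ends. Cuts of the same color may now cross, so we order them by relative volume instead of inclusion. The Ending Lamination Theorem is not needed for the upper bound.

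In higher dimensions we prove the following two results. The first shows that finite generation always lowers the complexity. The second shows that Theorem \ref{thm:main} does not extend to all dimensions.

\begin{thm}\label{thm:free}
For every $n\ge2$, the relation $\cong_n$ is essentially free. In particular, the universal countable Borel equivalence relation is not Borel reducible to it.
\end{thm}

\begin{thm}\label{thm:high}
There exists $n_0$ such that for every $n\ge n_0$, the isometry relation of complete hyperbolic $n$-manifolds with finitely generated fundamental group is not essentially treeable. In particular, it is not Borel reducible to $E_0$.
\end{thm}

Theorem \ref{thm:free} rests on a chain condition that controls stabilizers, as does the smoothness lemma of \cite{Oya25}; here it comes from Hilbert's basis theorem. Theorem \ref{thm:high} needs a different ingredient, which is the following version of the Rips construction \cite{Rip82} (compare Wise's residually finite version \cite{Wis03}). We derive it from Kapovich's theorem on polygons of finite groups \cite{Kap05}.

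\begin{thm}\label{thm:rips}
For every finitely presented group $Q$, there exist $p\in\NN$, a convex cocompact subgroup $\Lambda$ of $\Isom(\HH^p)$, and a surjective homomorphism $\Lambda\to Q$ with finitely generated kernel.
\end{thm}

We do not estimate $n_0$, and we do not know whether $\cong_4$ is Borel reducible to $E_0$.

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:narrow} proves hyperfiniteness for a class of Borel graphs, and Section \ref{sec:main} applies this to prove Theorem \ref{thm:main}. The three results on higher dimensions are proved in Section \ref{sec:high}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Descriptive set theory}\label{sec:dst}

We refer to \cite{Kec95} for the Lusin-Novikov and Arsenin-Kunugui theorems. We write CBER for countable Borel equivalence relation.

\begin{defn}
A CBER is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes, \emph{treeable} if its classes are the components of an acyclic Borel graph, and \emph{free} if it is induced by a free Borel action of a countable group. It is \emph{universal} if every CBER is Borel reducible to it. A Borel equivalence relation is \emph{essentially} hyperfinite (treeable, free) if it is Borel reducible to a hyperfinite (treeable, free) CBER. It is \emph{smooth} if it is Borel reducible to equality on $\RR$.
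\end{defn}

Two sequences $(s_j)$ and $(t_j)$ are \emph{tail equivalent} if there exist $a,b$ such that $s_{a+j}=t_{b+j}$ for all $j$.

\begin{thm}\label{thm:facts}
The following hold.
\begin{itemize}
\item[(1)] \cite[Theorems 5.1 and 8.1]{DJK94} A CBER that is Borel reducible to tail equivalence on $Z^\NN$, for a standard Borel space $Z$, is hyperfinite.
\item[(2)] \cite[Proposition 1.3]{JKL02} If $F\subset E$ are CBERs, $F$ is hyperfinite, and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite.
\item[(3)] \cite{DJK94,JKL02} Among CBERs, the classes of smooth, hyperfinite, treeable and essentially free relations are each closed under Borel reducibility, Borel subrelations and countable disjoint unions. Hyperfinite relations are treeable.
\item[(4)] \cite{HKL90,DJK94} An essentially hyperfinite Borel equivalence relation that is not smooth is Borel bireducible with $E_0$.
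\item[(5)] \cite{Tho09} A universal CBER is not essentially free.
\item[(6)] \cite{AS90} The orbit equivalence relation of an almost everywhere free, probability measure preserving action of a countably infinite Kazhdan group is not treeable.
\item[(7)] \cite{Kec92} For every Borel action of a locally compact second countable group, there exist a Borel set $Y$ meeting every orbit and a neighborhood $U$ of the identity such that $Uy\cap Y=\{y\}$ for all $y\in Y$.
\end{itemize}
\end{thm}

In (7), the set $Kx\cap Y$ is finite for every point $x$ and every compact subset $K$ of the group. In particular, $Y$ meets each orbit in a countable set. By Lusin-Novikov, the orbit equivalence relation is Borel bireducible with its restriction to any Borel set that meets each orbit in a nonempty countable set.

\begin{defn}
A \emph{weak reduction} of $E$ to $F$ is a Borel map sending $E$-equivalent points to $F$-equivalent points, such that the preimage of each $F$-class contains only countably many $E$-classes.
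\end{defn}

\begin{lem}\label{lem: weak}
Let $E$ be a CBER, or the orbit equivalence relation of a Borel action of a locally compact second countable group. Suppose that $E$ has a weak reduction $f$ to a Borel equivalence relation $F$. If $F$ is smooth, essentially hyperfinite, essentially treeable or essentially free, then so is $E$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:facts} (7), we may assume that $E$ is a CBER. Then $(f\times f)^{-1}(F)$ is a CBER that contains $E$ and is Borel reducible to $F$. Apply Theorem \ref{thm:facts} (3).
\end{proof}

\subsection{Kleinian groups}

Let $G_n=\Isom(\HH^n)$, and let $\D_n$ be the set of its finitely generated discrete subgroups. This is a Borel subset of the space of closed subgroups, and the elements of $\Gamma\in\D_n$ can be enumerated by Borel functions of $\Gamma$. The relation $\cong_n$ is induced by the conjugation action of $G_n$ on $\D_n$. Let $\M_n\subset\D_n$ consist of the torsion-free orientation preserving groups.

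\begin{lem}\label{lem:torsion}
There is a weak reduction of $\cong_n$ to its restriction to $\M_n$.
\end{lem}

\begin{proof}
By Selberg's lemma, each $\Gamma\in\D_n$ has a finite index subgroup in $\M_n$. Let $\Gamma^\circ$ be the intersection of the finitely many such subgroups of least index. It is a normal subgroup of finite index, and the map $\Gamma\mapsto\Gamma^\circ$ is Borel and commutes with conjugation. If $\Gamma^\circ=H$, then $\Gamma/H$ is a finite subgroup of the Lie group $N_{G_n}(H)/H$. Homomorphisms from finite groups to Lie groups are locally rigid \cite{Wei64}, so this Lie group has only countably many conjugacy classes of finite subgroups.
\end{proof}

Fix $\varepsilon\in(0,1)$ smaller than the Margulis constant of $\HH^3$. Let $\Gamma\in\M_3$ be nonabelian and let $M=\Gamma\backslash\HH^3$. Let $C\subset M$ be the convex core, and let $M_{\ge\varepsilon}$ be the set of points through which every essential loop has length at least $\varepsilon$. Put
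\[
T=C\cap M_{\ge\varepsilon},
\]
and let $\widetilde T(\Gamma)$ be the preimage of $T$ in $\HH^3$. We use the following standard facts (see \cite{MT98}). The normalizer $N(\Gamma)$ of $\Gamma$ in $G_3$ is discrete. The complement of $M_{\ge\varepsilon}$ consists of tubes and cusps with disjoint closures and connected boundaries. Hence $M_{\ge\varepsilon}$ is path connected and $T$ is nonempty. Any geodesic segment of $M$ with endpoints in $C$ lies in $C$.

\begin{thm}\label{thm:tame}
With the notation above, the following hold.
\begin{itemize}
\item[(1)] The set $\partial C\cap M_{\ge\varepsilon}$ is compact.
\item[(2)] If $T$ is not compact, then $C$ has an exhaustion by compact sets $K_1\subset K_2\subset\cdots$ such that the $1$-neighborhoods in $M$ of their frontiers in $C$ have uniformly bounded volume.
\end{itemize}
\end{thm}

Part (1) is a standard form of the Ahlfors Finiteness Theorem \cite{Ahl64}. Part (2) is contained in the statement that $M$ is analytically tame. Canary \cite[Section 7]{Can93} proved this for topologically tame manifolds, and $M$ is topologically tame by Agol \cite{Ago04} and Calegari-Gabai \cite{CG06}.

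\subsection{Polygons of finite groups}

\begin{defn}
An \emph{acute hexagon of finite groups} (with trivial face group) consists of finite groups $V_i$ and $L_i$ for $i\in\ZZ/6$, together with embeddings of $L_{i-1}$ and $L_i$ into $V_i$ whose images generate $V_i$ and intersect trivially. Its \emph{fundamental group} is the quotient of the free product of the $V_i$ obtained by identifying the two copies of each $L_i$.
\end{defn}

The condition on intersections says that all Gersten-Stallings angles are at most $\pi/2$. Hence the groups $V_i$ embed in the fundamental group (see \cite[Chapter II.12]{BH99}). The next result is the hexagonal case of \cite[Theorem 1.1]{Kap05}.

\begin{thm}[Kapovich]\label{thm:kap}
The fundamental group of an acute hexagon of finite groups is isomorphic to a convex cocompact subgroup of $\Isom(\HH^p)$ for some $p\in\NN$.
\end{thm}

\section{Hyperfiniteness in the case of narrow graphs}\label{sec:narrow}

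This section contains the combinatorial half of the proof of Theorem \ref{thm:main}, which is Proposition \ref{prop:narrow}. Its statement is close to known results on ends and cuts of Borel graphs (see \cite{JKL02,Mil09,CPTT25}). We give a direct proof along the lines of \cite[Section 3]{Oya25}.

\begin{defn}
For a set $A$ of vertices of a graph, let $\partial A$ be the set of edges with exactly one endpoint in $A$. A locally finite graph is \emph{narrow} if its vertex set is an increasing union of finite sets $F_i$ with $\sup_i|\partial F_i|<\infty$. A set $A$ is a \emph{$k$-halfspace} if $|\partial A|\le k$ and both $A$ and its complement are nonempty and connected.
\end{defn}

Every component of a narrow graph is narrow. The following lemma is standard (see \cite{TW93}).

\begin{lem}\label{lem:bond}
For each edge $e$ of a connected graph and each $k$, there are only finitely many $k$-halfspaces $A$ with $e\in\partial A$.
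\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being empty. If deleting $e$ disconnects the graph, then $A$ is one of the two resulting components. Otherwise, fix a path that joins the endpoints of $e$ and avoids $e$. After deleting $e$, the set $A$ is a $(k-1)$-halfspace whose boundary contains an edge of this path.
\end{proof}

In the next definition and the two lemmas after it, the graph is connected, infinite and narrow, with sets $F_i$ such that $|\partial F_i|\le \ell$. It has at most $\ell$ ends. Indeed, finitely many distinct ends can be represented by disjoint rays, and for large $i$ each of these rays starts in $F_i$ and leaves $F_i$. When $\partial A$ is finite, we say that an end \emph{lies in} $A$ if the rays representing it are eventually in $A$.

\begin{defn}
For a vertex $x$ and an end $\xi$, let $\Hs_k(x,\xi)$ be the set of $k$-halfspaces $A$ such that $x\notin A$ and $\xi$ is the only end lying in $A$.
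\end{defn}

\begin{lem}\label{lem:halfspaces}
For any vertices $x,y$ and any end $\xi$, the following hold.
\begin{itemize}
\item[(1)] Each finite set meets only finitely many members of $\Hs_k(x,\xi)$.
\item[(2)] The symmetric difference $\Hs_k(x,\xi)\triangle\Hs_k(y,\xi)$ is finite.
\item[(3)] The set $\Hs_\ell(x,\xi)$ is infinite.
\end{itemize}
\end{lem}

\begin{proof}
(1) Enlarge the set to a finite connected set $D$ containing $x$. If $A\in\Hs_k(x,\xi)$ meets $D$, then $\partial A$ contains an edge with both endpoints in $D$. Apply Lemma \ref{lem:bond}.

(2) This is (1) applied to the set $\{x,y\}$.

(3) Let $D\ni x$ be a finite connected set that separates $\xi$ from all other ends. Take $i$ with $D\subset F_i$, and let $F$ be the component of $F_i$ containing $D$. Let $A$ be the component of the complement of $F$ in which $\xi$ lies. No other end lies in $A$, and $\partial A\subset\partial F\subset\partial F_i$. The complement of $A$ is connected, since every component of the complement of $F$ is adjacent to $F$. Thus $A\in\Hs_\ell(x,\xi)$ and $A\cap D=\emptyset$. As $D$ can be arbitrarily large, there are infinitely many such $A$.
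\end{proof}

Let $k(\xi)$ be the least $k$ such that $\Hs_k(x,\xi)$ is infinite. It does not depend on $x$ by Lemma \ref{lem:halfspaces} (2). We write $\Hs(x,\xi)=\Hs_{k(\xi)}(x,\xi)$.

Suppose that $A$ and $B$ have finite boundary and that $\xi$ is the only end lying in each of them. Then $A\triangle B$ has finite boundary and no end lies in it, so it is finite by K\H{o}nig's lemma. We can therefore define
\[
[A:B]=|A\setminus B|-|B\setminus A|.
\]
We have $[A:B]+[B:B']=[A:B']$. Hence the condition $[A:B]\ge0$ defines a total preorder $A\preceq B$, which does not depend on a base point. We call its equivalence classes \emph{levels}.

\begin{lem}\label{lem:levels}
For each $A\in\Hs(x,\xi)$, there are only finitely many $B\in\Hs(x,\xi)$ with $B\preceq A$.
\end{lem}

\begin{proof}
Let $D$ be a finite set that meets $A$ and contains the endpoints of all edges of $\partial A$. By Lemma \ref{lem:halfspaces} (1), all but finitely many $B\in\Hs(x,\xi)$ are disjoint from $D$. Such a set $B$ is connected and meets $A$, so it is a proper subset of $A$. Hence $[B:A]<0$.
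\end{proof}

\begin{prop}\label{prop:narrow}
Let $E$ be a CBER on a standard Borel space $V$ and let $\G\subset E$ be a locally finite Borel graph. Suppose that the restriction of $\G$ to each $E$-class is narrow and has finitely many components. Then $E$ is hyperfinite.
\end{prop}

\begin{proof}
By Theorem \ref{thm:facts} (2), we may assume that the $E$-classes are the components of $\G$. We may also discard the invariant Borel set of points with finite classes.

By Lemma \ref{lem:levels}, the levels of $\Hs(x,\xi)$ are finite and are ordered like $\NN$. Let $W_j(x,\xi)$ be the set of all endpoints of the edges in $\partial A$, where $A$ ranges over the $j$-th level of $\Hs(x,\xi)$. This is a nonempty finite subset of the class of $x$. If $x$ and $y$ lie in the same component, then $\Hs(x,\xi)$ and $\Hs(y,\xi)$ differ by a finite set and carry the same preorder. So they have the same levels from some point on, and
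\begin{equation}\label{eq:tail}
(W_j(x,\xi))_j \text{ and } (W_j(y,\xi))_j \text{ are tail equivalent.}
\end{equation}

Fix a Borel linear order on $V$. Let $\xi_x$ be the end represented by the lexicographically least geodesic ray from $x$, and put $w(x)=(W_j(x,\xi_x))_j$. The map $w$ is Borel. Indeed, the ray depends on $x$ in a Borel way by K\H{o}nig's lemma, a halfspace is coded by its finite set of outgoing edges, and all the conditions involved quantify only over finite subsets of the class of $x$.

Let $x\,F\,y$ mean that $w(x)$ and $w(y)$ are tail equivalent. Then $F\subset E$, so $F$ is a CBER, and it is hyperfinite by Theorem \ref{thm:facts} (1). By \eqref{eq:tail}, $\xi_x=\xi_y$ implies $x\,F\,y$. Since each component has finitely many ends, each $E$-class contains finitely many $F$-classes. We conclude by Theorem \ref{thm:facts} (2).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

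We now build a Borel graph that models the thick part of the convex core, and check that Proposition \ref{prop:narrow} applies to it. Let $\mathcal N\subset\M_3$ be the Borel set of nonabelian groups. Fix $o\in\HH^3$ and put $r=\varepsilon/10$. For conjugate $\Gamma,\Gamma'\in\mathcal N$, define
\[
\rho(\Gamma,\Gamma')=\min\{d(o,go)\mid g\in G_3,\ g^{-1}\Gamma g=\Gamma'\}.
\]
The function $\rho$ is Borel, and it has the following geometric meaning. Fix $\Gamma$ and let $O=N(\Gamma)\backslash\HH^3$. This is a proper metric space, and it is the quotient of $M=\Gamma\backslash\HH^3$ by its isometry group. We call the image of $go$ in $O$ the \emph{position} of $g^{-1}\Gamma g$. Then $\rho$ is the distance between positions. The set $T\subset M$ is invariant under all isometries of $M$, and we denote its image in $O$ by $\overline T$.

\begin{lem}\label{lem:net}
There is a Borel set $V\subset\mathcal N$ with the following properties. In each conjugacy class, the positions of distinct elements of $V$ are at distance at least $r$ from each other. Each of them is at distance less than $r$ from $\overline T$, and each point of $\overline T$ is at distance less than $2r$ from one of them.
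\end{lem}

\begin{proof}
Let $Y\subset\mathcal N$ be given by Theorem \ref{thm:facts} (7), and let $(g_j)_j$ be dense in $G_3$. Let $Y_j$ be the set of all $\Gamma\in g_jYg_j^{-1}$ with $d(o,\widetilde T(\Gamma))<r$. This set is Borel by Arsenin-Kunugui, and it has finite intersection with every $\rho$-ball. In each class, the positions of the elements of $\bigcup_jY_j$ are dense in the open $r$-neighborhood of $\overline T$.

Define $V_j$ recursively. Among the points of $Y_j$ at $\rho$-distance at least $r$ from every conjugate point of $\bigcup_{i<j}V_i$, let $V_j$ be a Borel maximal $r$-separated subset. It exists because locally finite Borel graphs have Borel maximal independent sets \cite{KST99}. Put $V=\bigcup_jV_j$. Every point of $\bigcup_jY_j$ is at distance less than $r$ from $V$, so $V$ has the stated properties.
\end{proof}

Let $E$ be the restriction of $\cong_3$ to $V$. Let $\G$ be the Borel graph on $V$ in which distinct conjugate groups are adjacent when their $\rho$-distance is at most $5r$. We identify each $E$-class with its set of positions. Since $O$ is proper and $T\neq\emptyset$, the graph $\G$ is locally finite and $V$ meets each conjugacy class of $\mathcal N$ in a nonempty countable set.

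\begin{lem}\label{lem:components}
The restriction of $\G$ to each $E$-class has finitely many components.
\end{lem}

\begin{proof}
Fix $p_0\in T$. The set $B=(\partial C\cap M_{\ge\varepsilon})\cup\{p_0\}$ is compact by Theorem \ref{thm:tame} (1). Every $p\in T$ can be joined to $B$ within $T$: take a path from $p$ to $p_0$ in $M_{\ge\varepsilon}$ and stop it when it first meets $B$.

Let $v$ be a vertex. By the above, there is a path in $\overline T$ from a point within $r$ of $v$ to the image $\overline B$ of $B$. Subdivide it into pieces of diameter at most $r$, and choose a vertex within $2r$ of each subdivision point, starting with $v$. Consecutive vertices are equal or adjacent. Thus every component contains one of the finitely many vertices within $2r$ of $\overline B$.
\end{proof}

\begin{lem}\label{lem:isnarrow}
The restriction of $\G$ to each $E$-class is narrow.
\end{lem}

\begin{proof}
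If $T$ is compact, then the class is finite. Otherwise, take $K_i$ as in Theorem \ref{thm:tame} (2), and let $S_i$ be its frontier in $C$. Let $F_i$ be the set of vertices at distance less than $r$ from the image of $K_i\cap T$ in $O$. These sets are finite and increasing, and they cover the class.

Let $u\in F_i$ and $v\notin F_i$ be adjacent. Choose a lift $\tilde u\in M$ of $u$ and $p\in K_i\cap T$ with $d(\tilde u,p)<r$. Then choose a lift $\tilde v\in M$ of $v$ with $d(\tilde u,\tilde v)\le5r$, and $q\in T$ with $d(\tilde v,q)<r$. We have $q\notin K_i$ because $v\notin F_i$. A shortest geodesic from $p$ to $q$ has length less than $7r$ and lies in $C$, so it meets $S_i$. Hence both $\tilde u$ and $\tilde v$ are within $8r$ of $S_i$.

For each endpoint of an edge of $\partial F_i$, choose one such lift. The open balls of radius $r/2$ about these lifts are pairwise disjoint by Lemma \ref{lem:net}. They are embedded, because their centers are within $r$ of $M_{\ge\varepsilon}$. They lie in the $1$-neighborhood of $S_i$, whose volume is bounded independently of $i$. So the number of endpoints, and hence $|\partial F_i|$, is bounded independently of $i$.
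\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:components} and \ref{lem:isnarrow} and Proposition \ref{prop:narrow}, $E$ is hyperfinite. Hence $\cong_3$ is essentially hyperfinite on $\mathcal N$.

A group in $\M_3\setminus\mathcal N$ is trivial, infinite cyclic, or parabolic of rank two. In the last two cases it is classified by the squared trace of a generator and by the $j$-invariant of its translation lattice, respectively, both taken up to complex conjugation. So $\cong_3$ is smooth on $\M_3\setminus\mathcal N$, and therefore essentially hyperfinite on $\M_3$. By Lemmas \ref{lem: weak} and \ref{lem:torsion}, it is essentially hyperfinite on all of $\D_3$.

By \cite{BS25}, $\cong_3$ is not smooth on the torsion-free groups. Both assertions now follow from Theorem \ref{thm:facts} (4).
\end{proof}

For a finitely generated group $\Pi$, let $AH_n(\Pi)$ be the space of discrete faithful representations $\Pi\to G_n$ up to conjugacy. It is a standard Borel space, because the orbits of a real algebraic group action are locally closed (see \cite[Chapters 2 and 3]{Zim84}).

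\begin{cor}
For every finitely generated group $\Pi$, the action of $\Out(\Pi)$ on $AH_3(\Pi)$ induces a hyperfinite equivalence relation.
\end{cor}

\begin{proof}
Choose a representative of each point in a Borel way and take its image. This gives a Borel reduction to $\cong_3$.
\end{proof}

\section{Kleinian groups in higher dimensions}\label{sec:high}

In this section we prove Theorems \ref{thm:free}, \ref{thm:rips} and \ref{thm:high}, in this order.

\subsection{Essential freeness}

\begin{proof}[Proof of Theorem \ref{thm:free}]
View $G_n$ as a subgroup of index two in $\mathbf G(\RR)$, where $\mathbf G=\mathrm O(n,1)$ is an algebraic group defined over $\QQ$. For $s\in G_n^k$, let $I(s)$ be the ideal of polynomials with rational coefficients that vanish at the matrix entries of $s$. By Hilbert's basis theorem, there are only countably many such ideals. If $I(s)=I(t)$, then some field automorphism of $\CC$ carries $s$ to $t$, and so $s$ and $t$ satisfy the same group relations.

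It follows that $\D_n$ contains only countably many isomorphism types, each of which forms an invariant Borel set. By Theorem \ref{thm:facts} (3), it suffices to consider the groups isomorphic to a fixed group $\Pi$. Choosing isomorphisms in a Borel way reduces $\cong_n$ on these groups to the orbit equivalence relation of $\Aut(\Pi)$ on $AH_n(\Pi)$.

Fix $k$ generators of $\Pi$ and identify representations with $k$-tuples. The quotient of $\mathbf G(\CC)^k$ by conjugation is a standard Borel space, again because the orbits are locally closed. The natural map from $AH_n(\Pi)$ to this quotient is finite-to-one by \cite[Proposition 2.3]{BHC62}. So its image $Z$ is Borel, and $AH_n(\Pi)\to Z$ is an $\Aut(\Pi)$-equivariant weak reduction. By Lemma \ref{lem: weak}, it suffices to show that the orbit equivalence relation on $Z$ is essentially free.

We claim that the stabilizer in $\Aut(\Pi)$ of a point $[s]\in Z$ depends only on $I(s)$. Let $I(s)=I(t)$ and let $\tau$ be a field automorphism carrying $s$ to $t$. If $s\circ\varphi=gsg^{-1}$ with $\varphi\in\Aut(\Pi)$ and $g\in\mathbf G(\CC)$, then $t\circ\varphi=\tau(g)\,t\,\tau(g)^{-1}$. By symmetry, the claim follows.

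Hence only countably many subgroups of $\Aut(\Pi)$ occur as stabilizers. Choose one subgroup $S$ from each conjugacy class that occurs, and let $Z_S$ be the Borel set of points whose stabilizer is exactly $S$. Each orbit meets exactly one of the sets $Z_S$. On $Z_S$, the orbit equivalence relation is induced by a free action of $N_{\Aut(\Pi)}(S)/S$. So the relation on $Z$ is essentially free by Theorem \ref{thm:facts} (3). The last assertion follows from Theorem \ref{thm:facts} (5).
\end{proof}

\subsection{A Rips construction}

Fix a finitely presented group $Q$. Let $Y$ be the universal cover of a finite connected simplicial complex that has at least one edge and has fundamental group $Q$. Let $\Omega$ be the set of tuples $\omega=(\omega_i)_{i\in\ZZ/6}$ of vertices of $Y$ whose entries span a simplex, with repetitions allowed. The group $Q$ acts freely on $\Omega$ on the left, with finitely many orbits. The other groups below act on $\Omega$ on the right.

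Let $B_i$ be the group of permutations of $\Omega$ that commute with $Q$ and preserve the $i$-th entry. Writing $\Omega_{i,y}=\{\omega\mid\omega_i=y\}$, we have $B_i\cong\prod_y\Sym(\Omega_{i,y})$, where $y$ runs over representatives of the $Q$-orbits of vertices. So $B_i$ is finite. Put $A_i=B_i\cap B_{i+1}$. This group acts transitively on the tuples with prescribed $i$-th and $(i+1)$-th entries.

\begin{lem}\label{lem:gen}
The group $B_i$ is generated by $A_{i-1}$ and $A_i$. For each $\omega\in\Omega$, the group $\Stab_{B_i}(\omega)$ is generated by $\Stab_{A_{i-1}}(\omega)$ and $\Stab_{A_i}(\omega)$.
\end{lem}

\begin{proof}
Join two tuples of $\Omega_{i,y}$ if they have the same $(i-1)$-th entry or the same $(i+1)$-th entry. Their transposition, extended $Q$-equivariantly, lies in $A_{i-1}$ or $A_i$. This graph is connected: from any tuple we reach the constant tuple by first changing every entry other than the $(i+1)$-th to $y$, and then changing that one.

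The graph remains connected after removing any tuple $\omega$. Indeed, changing $\omega_{i+3}$ within a simplex of positive dimension that contains all entries of $\omega$ gives another tuple with the same entries at $i-1$, $i$ and $i+1$. Both assertions follow, since the transpositions along the edges of a connected graph generate its symmetric group.
\end{proof}

We enlarge these groups to obtain an acute hexagon. Choose $m$ and embeddings $A_i\le\Sym(m)$. Put $J=(\ZZ/2)^m$ and $L_i=J\rtimes A_i$, and write $e\mapsto\bar e$ for the projection $L_i\to A_i$. Let $S$ be the symmetric group of $\{0,\ldots,2m\}$. Let $\alpha,\beta\colon J\rtimes\Sym(m)\to S$ be the natural isomorphisms onto the centralizers of
\[
(0\ 1)(2\ 3)\cdots(2m-2\ \ 2m-1)\qquad\text{and}\qquad(1\ 2)(3\ 4)\cdots(2m-1\ \ 2m),
\]
respectively. An element commuting with both involutions fixes $2m$, which is the only fixed point of the first. It is then trivial, because the two involutions generate a transitive group. So the images of $\alpha$ and $\beta$ intersect trivially. Moreover, $\alpha(J)\cup\beta(J)$ contains all adjacent transpositions and hence generates $S$.

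Put $V_i=B_i\times S$. Embed $L_i$ in $V_i$ by $e\mapsto(\bar e,\alpha(e))$, and embed $L_{i-1}$ in $V_i$ by $e\mapsto(\bar e,\beta(e))$. The images intersect trivially, and the two copies of $J$ generate $1\times S$. We let $V_i$ act on $\Omega$ through $B_i$. By Lemma \ref{lem:gen}, we have an acute hexagon of finite groups, and
\begin{equation}\label{eq:stab}
\Stab_{V_i}(\omega)=\langle\Stab_{L_{i-1}}(\omega),\Stab_{L_i}(\omega)\rangle\quad\text{for all }\omega\in\Omega.
\end{equation}

Let $P$ be the fundamental group of this hexagon. The actions of the groups $V_i$ agree on the groups $L_i$, so they define an action of $P$ on $\Omega$ that commutes with $Q$. This action is transitive, because $V_i$ is transitive on each $\Omega_{i,y}$ and $Y$ is connected. Fix $\omega^0\in\Omega$ and define
\[
\Lambda=\{g\in P\mid\omega^0g\in Q\omega^0\},\qquad N=\Stab_P(\omega^0).
\]
The subgroup $\Lambda$ has finite index in $P$. The equation $\omega^0g=\pi(g)\omega^0$ defines a surjective homomorphism $\pi\colon\Lambda\to Q$ with kernel $N$. It remains to show that $N$ is finitely generated.

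Let $\Delta$ be the graph with vertex set $\bigsqcup_iP/V_i$ and edge set $\bigsqcup_iP/L_i$, where $gL_i$ joins $gV_i$ to $gV_{i+1}$. It is connected and locally finite. Each $g\in P$ determines the cycle $(gV_i)_{i\in\ZZ/6}$, which we call a \emph{hexagon over} $\omega^0g$. We give the vertex $gV_i$ the \emph{label} $(i,(\omega^0g)_i)$. The group $N$ acts on $\Delta$ with finite stabilizers, and its orbits of vertices are exactly the sets of vertices with a given label. For a simplex $\sigma$ of $Y$, let $\Delta_\sigma$ be the subgraph induced on the vertices with labels in $\ZZ/6\times\sigma$.

\begin{lem}\label{lem:push}
For every simplex $\sigma$ of $Y$ and every vertex $y\in\sigma$, the inclusion $\Delta_y\to\Delta_\sigma$ induces a bijection on connected components.
\end{lem}

\begin{proof}
We pass from $\Delta_y$ to $\Delta_\sigma$ by adding one label at a time. Let $\Delta'$ be the induced subgraph reached at some stage, and let $(i,z)$ be the next label. Vertices with this label are pairwise nonadjacent. So it suffices to show that, for each such vertex $v$, its neighbors in $\Delta'$ exist and lie in a single component of $\Delta'$.

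Let $\omega'$ have entry $z$ at $i$ and entry $y$ elsewhere. Since $V_i$ is transitive on $\Omega_{i,z}$, some hexagon over $\omega'$ passes through $v$. Thus $v$ has neighbors in $\Delta'$ with labels $(i-1,y)$ and $(i+1,y)$. It is now enough to connect, within $\Delta'$, any two neighbors $u,u'\in\Delta'$ of $v$ with labels of the form $(i-1,a)$ and $(i+1,b)$.

Let $\omega$ have entries $a,z,b$ at $i-1,i,i+1$ and entry $y$ elsewhere. It belongs to $\Omega$, since all its entries lie in $\sigma$. By the transitivity properties of $A_{i-1}$ and $A_i$, there exist $h,h'\in P$ with $\omega^0h=\omega^0h'=\omega$ whose hexagons contain the edges $uv$ and $vu'$, respectively. Then $h^{-1}h'\in\Stab_{V_i}(\omega)$. By \eqref{eq:stab}, we can write $h'=he_1\cdots e_l$, where each $e_j$ fixes $\omega$ and lies in $L_{i-1}$ or $L_i$.

The elements $he_1\cdots e_j$, for $0\le j\le l$, give hexagons over $\omega$ through $v$, and consecutive ones share an edge at $v$. Deleting $v$ from any of them leaves a path in $\Delta'$, and consecutive paths share a vertex. Hence $u$ and $u'$ are connected in $\Delta'$.
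\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rips}]
By Lemma \ref{lem:push}, each edge of $Y$ from $y$ to $y'$ gives a bijection $\pi_0(\Delta_y)\to\pi_0(\Delta_{y'})$, and the composition of these bijections around a triangle is the identity. Since $Y$ is simply connected, they identify every $\pi_0(\Delta_y)$ with $\pi_0(\Delta_{y_0})$ for a fixed vertex $y_0$. This defines a surjection from the vertex set of $\Delta$ onto $\pi_0(\Delta_{y_0})$. Every edge of $\Delta$ lies in some $\Delta_\sigma$, so its endpoints have the same image. As $\Delta$ is connected, so is $\Delta_{y_0}$.

The group $N$ acts on the connected locally finite graph $\Delta_{y_0}$ with finite stabilizers and six orbits of vertices. Hence it is finitely generated. By Theorem \ref{thm:kap}, we can realize $P$, and therefore its finite index subgroup $\Lambda$, as a convex cocompact subgroup of some $\Isom(\HH^p)$.
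\end{proof}

\subsection{Failure of treeability}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Apply Theorem \ref{thm:rips} to $Q=\ZZ^3\rtimes\SL_3(\ZZ)$. We obtain a discrete group $\Lambda\le G_p$ and a surjection $\pi\colon\Lambda\to Q$ with finitely generated kernel. The subgroup $H=\pi^{-1}(\ZZ^3)$ is normal in $\Lambda$ and finitely generated. Put $n_0=p+2$. For $n\ge n_0$, embed $G_p\times\mathrm{SO}(2)$ in $G_n$ by block diagonal matrices.

Identify $\TT^3$ with $\mathrm{Hom}(\ZZ^3,\mathrm{SO}(2))$. For $\theta\in\TT^3$, define
\[
\Gamma_\theta=\{(h,\theta(\pi(h)))\mid h\in H\}\le G_n.
\]
This group is finitely generated and discrete, and it depends on $\theta$ in a Borel way. For $\lambda\in\Lambda$, conjugation by $(\lambda,1)$ carries $\Gamma_\theta$ to $\Gamma_{\theta'}$, where $\theta'(x)=\theta(\pi(\lambda)^{-1}x\,\pi(\lambda))$. So points in the same orbit of $\SL_3(\ZZ)$ on $\TT^3$ give conjugate groups.

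Choose $h_1,h_2,h_3\in H$ mapping to a basis of $\ZZ^3$. The trace of the element $(h_j,\theta(\pi(h_j)))$ determines the rotation $\theta(\pi(h_j))$ up to inversion. The set of traces of a discrete group is countable and depends only on its conjugacy class. Hence each conjugacy class contains $\Gamma_\theta$ for only countably many $\theta$.

Thus $\theta\mapsto\Gamma_\theta$ is a weak reduction of the orbit equivalence relation of $\SL_3(\ZZ)$ on $\TT^3$ to $\cong_n$. The group $\SL_3(\ZZ)$ is Kazhdan, and its action preserves the Haar measure and is almost everywhere free. By Theorem \ref{thm:facts} (6) and Lemma \ref{lem: weak}, $\cong_n$ is not essentially treeable. By Lemmas \ref{lem: weak} and \ref{lem:torsion}, neither is its restriction to $\M_n$.
\end{proof}

\end{document}
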